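\documentclass[12pt,reqno]{amsart}

\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regular sequences of power sums and algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three power sums $p_a,p_b,p_c$ in three variables form a regular sequence when the origin is their only common complex zero. For distinct $a,b,c$ with $\gcd(a,b,c)=1$, Conca, Krattenthaler and Watanabe conjectured that this happens precisely when $6$ divides $abc$. They proved it when the degrees include $1$ and one of $2,\dots,7$, or include $2$ and $3$. We give a short proof of their theorem. Gauss's lemma and a reduction modulo $2$ show that, if the degrees are not all of the same parity, the ratios of the coordinates of a non-trivial common zero are algebraic integers. The two difficult cases of the theorem then come down to the fact that $3/2$ and $9/2$ are not integers. The same observation proves the conjecture for further infinite families.
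\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $k$ let $p_k=x_1^k+x_2^k+x_3^k$. It is a standard fact that $p_a,p_b,p_c$ is a regular sequence in $\CC[x_1,x_2,x_3]$ if and only if these polynomials have no common zero other than $(0,0,0)$. Conca, Krattenthaler and Watanabe \cite{CKW} conjectured that, for distinct $a,b,c$ with $\gcd(a,b,c)=1$, this is equivalent to $6\mid abc$. Their main result, \cite[Theorem~2.11]{CKW}, confirms the conjecture for the triples which contain $\{1,n\}$ with $2\le n\le 7$, or $\{2,3\}$.

The difficulty lies in the pairs $\{1,6\}$ and $\{2,3\}$, which are treated in \cite{CKW} by unrelated methods. For $\{2,3\}$ a linear recurrence is solved, and its characteristic roots are estimated by computer. For $\{1,6\}$ the problem is converted into the non-vanishing of two families of binomial sums. The harder one,
\begin{equation}\label{sum}
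\sum_{k=0}^{\lfloor h/3\rfloor}\frac{(-1)^{h-k}}{h-k}\binom{h-k}{2k}\Big(\frac23\Big)^k,
\qquad h\ge1,\ h\ne3,
\end{equation}
is the subject of a long $3$-adic appendix, and Chen \cite[Section~2]{C} asked whether there is an easier way. Bostan \cite{Bo} replaced the appendix by a short argument, based on a linear recurrence for these sums and on parity. The argument of \cite{CKW} with this replacement is the simplest earlier proof of the theorem that we know.

Here both difficult cases are deduced from a single statement, Lemma~\ref{integral}: if $a,b,c$ are not all of the same parity, then the ratios of the coordinates of a non-trivial common zero are algebraic integers. The same must then hold for the value of $e_2^3/e_3^2$, where $e_i$ denotes the $i$-th elementary symmetric polynomial. But this value is $3/2$ if $p_1=p_6=0$, and $9/2$ if $p_2=p_3=0$. The resulting proof, see Theorem~\ref{main}, involves no binomial sums, no study of recurrent sequences and no numerical estimates. Since the lemma is not tied to particular degrees, a few more lines give a generalization of the theorem, see Proposition~\ref{more}.

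Our method is closest to that of Conca, Singh and Soundararajan \cite{CSS}. Using work of Beukers \cite{Be} and lower bounds for linear forms in logarithms, they prove the conjecture for all triples containing $1$. They also show that it has at most finitely many exceptions for each value of the smallest degree. The elimination \eqref{F} below, and the use of Gauss's lemma for a polynomial with extreme coefficient $2$, already occur in their paper, see the proofs of \cite[Lemmas~4.4 and~4.5]{CSS}, where they serve estimates of absolute values. The step we add is the comparison modulo $2$ of the three polynomials obtained by elimination. Other cases of the conjecture have been settled by Chen \cite{C} and by Abedelfatah \cite{A}. No result of these papers is used in our proofs.

\section{Regular sequences of power sums}

Throughout, $A=\{a,b,c\}\subset\NN^*$ is a set of three distinct positive integers, and $p_A=\{p_a,p_b,p_c\}$. We begin with the auxiliary result on which everything rests.

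\begin{lemma}\label{integral}
Assume that $A$ contains both an even and an odd number, and let $(z_1,z_2,z_3)\in\CC^3$ be a non-trivial common zero of $p_A$. Then all $z_i$ are non-zero, and all ratios $z_i/z_j$ are algebraic integers.
\end{lemma}

\begin{proof}
By symmetry and homogeneity it suffices to prove the following: if $(t,w,1)$ is a common zero, then $t\neq0$ and $1/t$ is an algebraic integer.

Let $m,n\in A$ be distinct and $L=\lcm(m,n)$. We have $w^m=-1-t^m$ and $w^n=-1-t^n$. Computing $w^L$ in two ways, we see that $t$ is a root of
\begin{equation}\label{F}
F_{m,n}(x)=(-1-x^m)^{L/m}-(-1-x^n)^{L/n}\in\ZZ[x].
\end{equation}
Write each positive integer $k$ as $k=q_kk'$, with $q_k$ a power of $2$ and $k'$ odd. There are two possibilities.
\begin{itemize}
\item[(1)] If $q_m=q_n$, then $L/m$ and $L/n$ are odd. The lowest non-zero coefficient of $F_{m,n}$ is $\pm L/\min(m,n)$, which is odd.
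\item[(2)] If $q_m\ne q_n$, then exactly one of $L/m$ and $L/n$ is odd, and $F_{m,n}(0)=\pm2$.
\end{itemize}
By hypothesis, (2) occurs for some pair, so $t$ is a non-zero algebraic number. Let $g\in\ZZ[x]$ be its minimal polynomial, scaled so that its coefficients have greatest common divisor $1$. By Gauss's lemma, $g$ divides every $F_{m,n}$ in $\ZZ[x]$. In particular, $g(0)$ divides $2$. If $g(0)=\pm1$, then $1/t$ is a root of the monic polynomial $\pm x^{\deg g}g(1/x)$, and we are done.

Suppose that $g(0)=\pm2$. Then (1) cannot occur, so we may label the elements of $A$ in such a way that $q_a<q_b<q_c$. By (2), each quotient $F_{m,n}/g$ has constant term $\pm1$. Hence, if $x^r$ is the lowest term of the non-zero polynomial $g$ mod $2$, then $x^r$ is the lowest term of $F_{m,n}$ mod $2$ \emph{for every pair} $m,n$. On the other hand, set $q=q_L=\max(q_m,q_n)$. Since squaring is additive modulo $2$,
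$$
F_{m,n}\equiv(1+x^{qm'})^{L'/m'}+(1+x^{qn'})^{L'/n'}\pmod 2 .
$$
As this is non-zero, $m'\neq n'$. As $L'/m'$ and $L'/n'$ are odd, its lowest term has degree $r=q\min(m',n')$. Therefore $q_r=\max(q_m,q_n)$. The pair $a,b$ now gives $q_r=q_b$, while the pair $a,c$ gives $q_r=q_c$, a contradiction.
\end{proof}

We apply the lemma to the following problem, \cite[Conjecture~2.10]{CKW}.

\begin{conjecture}[Conca, Krattenthaler, Watanabe]\label{conj}
Assume that $\gcd(A)=1$. The power sums $p_A$ form a regular sequence in $\CC[x_1,x_2,x_3]$ precisely when $6\mid abc$.
\end{conjecture}

The divisibility is always necessary. Indeed, $(1,-1,0)$ is a common zero of $p_A$ if $2\nmid abc$, and $(1,\rho,\rho^2)$, with $\rho$ a primitive third root of unity, is one if $3\nmid abc$. We can now prove \cite[Theorem~2.11]{CKW}. The easy cases $n\neq6$ are handled essentially as in \cite{CKW}.

\begin{theorem}[Conca, Krattenthaler, Watanabe]\label{main}
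If $\{1,n\}\subset A$ for some $n$ with $2\le n\le7$, or if $\{2,3\}\subset A$, then Conjecture~{\em\ref{conj}} holds for $A$.
\end{theorem}

\begin{proof}
Let $6\mid abc$, and suppose that $z=(z_1,z_2,z_3)$ is a non-trivial common zero of $p_A$. We write $p_k$ and $e_k$ for the values of these polynomials at $z$. Since $A$ contains $1$ or $3$, as well as an even number, Lemma~\ref{integral} applies. Thus $e_3\ne0$, and
$$
s=\frac{e_2^3}{e_3^2}=\prod_{i=1}^3\Big(\frac{z_i}{z_1}+\frac{z_i}{z_2}+\frac{z_i}{z_3}\Big)
$$
is an algebraic integer. In particular, if $s$ is rational, then $s\in\ZZ$.

Assume that $\{2,3\}\subset A$. Newton's identities $p_2=e_1^2-2e_2$ and $p_3=e_1p_2-e_1e_2+3e_3$ give $e_1^2=2e_2$ and $e_1e_2=3e_3$. Hence $2e_2^3=9e_3^2$, that is, $s=9/2$, a contradiction.

Assume that $\{1,n\}\subset A$. Then $e_1=0$, and Newton's identities give
\begin{equation}\label{newton}
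\begin{aligned}
p_2&=-2e_2,&\qquad p_3&=3e_3,&\qquad p_4&=2e_2^2,\\
p_5&=-5e_2e_3,& p_6&=3e_3^2-2e_2^3,& p_7&=7e_2^2e_3.
\end{aligned}
\end{equation}
If $e_2=0$, then $z_i^3=e_3$ for all $i$, so that $p_{3k}=3e_3^k\ne0$ for all $k$. This is impossible, since $A$ contains a multiple of $3$. Thus $e_2e_3\ne0$, and $p_n=0$ forces $n=6$ and $s=3/2$, again a contradiction.
\end{proof}

Lemma~\ref{integral} also allows us to reduce a common zero modulo any prime while keeping its coordinates non-zero. This leads to a generalization of Theorem~\ref{main}.

\begin{proposition}\label{more}
Let $\ell\ne3$ be a prime and let $i,j\ge0$ be integers. Conjecture~{\em\ref{conj}} holds in each of the following cases:
\begin{itemize}
\item[(a)] $A$ contains $\ell^i$ and $n\ell^j$, where $n\in\{2,4,5,7\}$ and $\ell\nmid n$;
\item[(b)] $A$ contains $d\ell^i$ and $3d\ell^j$, where $d\in\NN^*$.
\end{itemize}
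\end{proposition}

\begin{proof}
Let $\gcd(A)=1$ and $6\mid abc$, and suppose that $p_A$ has a non-trivial common zero. By Lemma~\ref{integral} we may scale it so that its coordinates are units in the ring of algebraic integers. Reducing modulo a maximal ideal which contains $\ell$, we obtain a common zero with $e_3\neq0$ over a field of characteristic $\ell$. Over this field $p_{\ell k}=p_k^\ell$ for all $k$.

In case (a) it follows that $p_1=p_n=0$ at the reduced point. Since $\ell\nmid n$, \eqref{newton} yields $e_2=0$. As before, $p_{3k}=3e_3^k\ne0$ for all $k$, contrary to $3\mid abc$. In case (b) it follows that $p_d=p_{3d}=0$. But the formula for $p_3$ in \eqref{newton}, applied to the $d$-th powers of the coordinates, gives $p_{3d}=3e_3^d\neq0$.
\end{proof}

\begin{remark}
(a) The pairs $\{1,6\}$ and $\{2,3\}$ are both instances of Proposition~\ref{more}(b) with $\ell=2$ and $d=1$: in characteristic $2$ each of them reduces to the easy pair $\{1,3\}$. The proposition also covers, for example, every triple which contains one of $2,3,4$ together with a power of a prime $\ell\ge5$.

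\smallskip
(b) All three equations are needed in Lemma~\ref{integral}. The polynomials $p_1$ and $p_6$ alone do have non-trivial common zeros, and $e_2^3/e_3^2=3/2$ at each of them.

\smallskip
(c) By the expansion of $p_{2h}$ in elementary symmetric polynomials recorded in the proof of \cite[Theorem~2.11]{CKW}, the sum \eqref{sum} is the value of $p_{2h}/(2he_2^h)$ at such a zero. Its non-vanishing for $h\neq3$ is therefore recovered from Theorem~\ref{main} with $A=\{1,6,2h\}$.
\end{remark}

\end{document}
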